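\documentclass[12pt]{amsart}
\usepackage{amsmath, amssymb, amsthm, fullpage}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Gal}{\mathrm{Gal}}
\newcommand{\gal}[1]{\Gamma_{#1}}
\newcommand{\mc}{\mathcal}
\newcommand{\mr}{\mathrm}
\newcommand{\tH}{\widetilde{H}}
\newcommand{\oE}{\overline{E}}
\newcommand{\oC}{\overline{C}}
\newcommand{\trho}{\tilde{\rho}}
\newcommand{\tphi}{\tilde{\phi}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\WD}{\mathrm{WD}}
\newcommand{\into}{\hookrightarrow}

\begin{document}
\title{Generalized Kuga-Satake theory and Frobenius compatibility of lifted Galois representations}
\author{Claude}
\date{Autonomous unpublished manuscript}

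\begin{abstract}
Patrikis lifted the $\ell$-adic realizations of a motive through a central torus quotient $\widetilde H\to H$, keeping good reduction outside a common finite set of primes. He left open whether a compatible system has compatible lifts. We prove that it does, for a positive-density set of places of the coefficient field, whenever some element of the Galois group of that field acts without fixed points on $Z=\ker(\widetilde H^{\mathrm{der}}\to H)$. The lifts are defined over the ground field. They inherit every local compatibility of the given system, including at bad places and above $\ell$. For $\mathrm{GL}_n\to\mathrm{PGL}_n$, with $n$ odd and rational coefficients, the result covers all $\ell$ with $\gcd(\ell-1,n)=1$, and this set cannot in general be enlarged. For arbitrary $Z$ we reduce the ambiguity to a group of fixed points, which yields compatible spin lifts in the presence of quadratic multiplication.
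\end{abstract}
\maketitle

\section{Introduction}

Let $F$ be a number field with absolute Galois group $\gal{F}$, and let $\tH\to H$ be a surjection of reductive groups over a number field $E$ whose kernel $C$ is a central torus. By a theorem of Tate, every continuous $\rho_\lambda\colon\gal{F}\to H(\oE_\lambda)$ lifts to $\tH$. The generalized Kuga-Satake conjecture (\cite[Conjecture 4.3.1]{P1}) asks for the analogue in which $\gal{F}$ is replaced by the motivic Galois group $\mc{G}_{F,E}$. A motivic lift would provide lifts of all the realizations $\rho_\lambda$ at once, and these should be related in two ways. First, they should have good reduction outside one finite set of places; this is the main theorem of \cite{P2}. Second, their Frobenius conjugacy classes should be independent of $\lambda$. The second property is left open in the introduction of \cite{P2}, which notes that no Galois-theoretic approach to it was known.

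The difficulty is already visible for $\mr{GL}_n\to\mr{PGL}_n$. Take two members of a compatible projective system, and lift them with the same Hodge-Tate weights. At a good place $v$, the two Frobenius classes differ by a root of unity $\epsilon_v$. One has to show that $v\mapsto\epsilon_v$ is a Dirichlet character. This is a reciprocity law relating two representations with different residue characteristics, and no Galois cohomology group evidently governs it.

In this paper we prove that reciprocity law under a condition on the finite group
\[
Z=C\cap\tH^{\mr{der}},
\]
using only Galois theory and class field theory. The precise result is Theorem \ref{main}. For motives it reads as follows.

\begin{cor}\label{introcor}
Suppose that $F$ contains a CM field. Let $\rho\colon\mc{G}_{F,E}\to H$ be a representation of Andr\'e's motivic Galois group \cite{An} whose realizations $\rho_\lambda$ are weakly compatible. Suppose that some element of $\gal{E}$ acts on $Z(\oE)$ with no non-trivial fixed point. Then there are a positive-density set $\Lambda$ of places of $E$, embeddings $\oE\into\oE_\lambda$, and geometric lifts
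\[
\trho_\lambda\colon\gal{F}\to\tH(\oE_\lambda)\qquad(\lambda\in\Lambda)
\]
that have good reduction outside a common finite set and form a weakly compatible system with coefficients in a finite extension of $E$. If $\gal{E}$ acts on $Z(\oE)$ through an abelian group, then $\Lambda$ may be taken to consist of all $\lambda$ with $Z(E_\lambda)=1$.
\end{cor}

\begin{rmk}\label{examples}
The hypothesis on $Z$ holds in the following cases.
\begin{itemize}
\item $\tH=\mr{GL}_n$ and $H=\mr{PGL}_n$, with $n$ odd and $E\cap\Q(\mu_n)=\Q$. Here $Z=\mu_n$, and $\Lambda$ has density $\prod_{p\mid n}\frac{p-2}{p-1}$.
\item $\tH=\mr{GL}_a\times\mr{GL}_b$, and $H$ is its image in $\mr{GL}_{ab}$, with $n=\gcd(a,b)$ as in the previous item. Here a compatible system valued in $H$ is factored as a tensor product of compatible systems.
\item $H$ is adjoint of type $E_6$, and the center of its simply-connected cover is not the constant group $\Z/3$.
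\item $H$ is adjoint of trialitarian type $D_4$.
\end{itemize}
\end{rmk}

Theorem \ref{main} also shows that the Weil-Deligne representations of the lifts agree wherever those of the $\rho_\lambda$ do. Moreover, the abelianizations of the lifts come from a single Hecke character of $F$; in \cite[Corollaries 3.16, 3.18]{P2} this is obtained for all $\lambda$, but only over a finite extension of $F$. Corollary \ref{isogeny} is the analogue for central isogenies. At the places it covers, it removes the base change from Wintenberger's theorem \cite{Wi} and adds Frobenius compatibility. With no hypothesis on $Z$, we obtain compatibility in $\tH/Z^\sigma$ for any $\sigma\in\gal{E}$, at places where the Frobenius class is not too special. This reaches the classical case $\mr{GSpin}\to\mr{SO}$ when the system has multiplication by a quadratic field (Corollary \ref{spin}).

The earlier constructions of compatible lifts that we know all use an external source of Galois representations. This source may be an abelian variety, as for Kuga and Satake and in Noot's work \cite{No}; automorphic forms on Shimura varieties, as in \cite{KS} and \cite{PT}; or, over function fields, the Langlands correspondence, as in \cite{Dr}. Our source is the Galois group of the coefficient field. We assemble the candidates for the local data of a compatible lift, taken up to twist, into a torsor on which $\gal{E}$ acts. Each $\rho_\lambda$ determines a point of this torsor, fixed by a decomposition group at $\lambda$. Using all $\lambda$ together, we show that the action factors through the splitting field of $Z$. An element without fixed points on $Z$ then has exactly one fixed point on the torsor. The comparison of a lift with its Galois conjugates comes from the theory of inner twists (\cite{Ri}). The use of the \v{C}ebotarev theorem in the coefficient field is in the spirit of Khare's work on abelian compatible systems (\cite{Kh}).

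We do not solve the compatibility problem in general, and we construct no motives. Since $-1$ is rational over every field, our method says nothing about $\mr{GL}_2\to\mr{PGL}_2$, or about $\mr{GSpin}\to\mr{SO}$ when the monodromy group is all of $\mr{SO}$. At places with $Z(E_\lambda)\neq1$, the conclusion of Corollary \ref{introcor} is still expected for motives. It can fail for abstract compatible systems (Proposition \ref{sharp}).

\subsection{Notation}\label{notation}
Reductive groups may be disconnected. A \emph{coefficient place} is an $E$-embedding $\iota\colon\oE\into\oE_\lambda$, where $\lambda$ is a finite place of $E$. We write $\ell$ for its residue characteristic and $\gal{\iota}\subset\gal{E}$ for its decomposition group, which we identify with $\Gal(\oE_\lambda/E_\lambda)$. By the \v{C}ebotarev theorem, the union of the $\gal{\iota}$ is dense in $\gal{E}$, even after omitting finitely many $\ell$.

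A $\lambda$-adic representation of $\gal{F}$ is \emph{geometric} if it is finitely ramified and de Rham above $\ell$. Let $P$ be a finite set of places of $F$ containing the infinite places. A representation has \emph{good reduction outside $P$} if at each $v\notin P$ it is unramified when $v\nmid\ell$, and crystalline when $v\mid\ell$. We identify characters of the Weil group $W_v$ with characters of $F_v^\times$. References to \cite{P2} follow the numbering of its first arXiv version.

\section{Compatible systems}\label{systems}

This section fixes the meaning of compatibility and records the input we need from \cite{P2}. Put
\[
D=\tH^{\mr{ab}},\qquad \oC=C/Z=\ker(D\to H^{\mr{ab}}).
\]
The group $D$ is of multiplicative type. A bar over an element or a character of $C$ denotes its image in $\oC$. The group $Z$ is indeed finite: every algebraic character of $C$ is the central character of some representation of $\tH_{\oE}$, and taking determinants shows that a power of it is trivial on $Z$.

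Fix $P$ as in \S\ref{notation}. For a group $A$ of multiplicative type over $E$, let $\HH(A)$ be the group of algebraic Hecke characters with values in $A$ that are unramified outside $P$. These are the homomorphisms $\psi\colon\mathbb{A}_F^\times\to A(\oE)$ that have open kernel, are trivial on the units at each $v\notin P$, and satisfy
\[
\psi(x)=\prod_{\tau\colon F\into\oE}m_\tau(\tau x)\qquad(x\in F^\times)
\]
for some co-characters $m_\tau$ of $A_{\oE}$. The family $(m_\tau)$ is the \emph{infinity type} of $\psi$. It is trivial exactly on the subgroup $\HH(A)^{\mr{fin}}$ of characters of finite order. The group $\gal{E}$ acts on $\HH(A)$ by composition, with open stabilizers. By class field theory, $\HH(Z)$ is finite.

For each $\iota$, passage to the $\iota$-adic realization $\psi\mapsto\psi_\iota$ is a $\gal{\iota}$-equivariant bijection from $\HH(A)$ onto the set of geometric characters $\gal{F}\to A(\oE_\lambda)$ with good reduction outside $P$. The Hodge-Tate co-characters of $\psi_\iota$ determine the infinity type, and the Weil-Deligne representation of $\psi_\iota$ at any finite place $v$ is $\iota\psi_v$. See \cite[Chapters II, III]{Se} and \cite[Appendix B]{Co}.

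Next let $G$ be a reductive group over $E$, and let $k\supset E$ be an algebraically closed field. Write $\Phi_v(G,k)$ for the set of $G(k)$-conjugacy classes of Frobenius-semisimple Weil-Deligne representations $(r,N)$ of $F_v$ with values in $G(k)$. The group $\gal{E}$ acts on $\Phi_v(G,\oE)$ with open stabilizers. By the Nullstellensatz, $\iota\colon\Phi_v(G,\oE)\to\Phi_v(G,\oE_\lambda)$ is injective. A geometric $\rho\colon\gal{F}\to G(\oE_\lambda)$ has a local parameter
\[
\WD_v(\rho)\in\Phi_v(G,\oE_\lambda)
\]
at each finite place $v$, by the Tannakian form of \cite[\S8]{De} if $v\nmid\ell$ and of \cite{Fo} if $v\mid\ell$. Its formation commutes with homomorphisms of groups, with central twists, and with the action of $\gal{\iota}$. If $v\nmid\ell$ and $\rho$ is unramified at $v$, it is simply the semisimple conjugacy class of Frobenius.

\begin{defn}\label{compat}
An \emph{$E$-rational compatible system} with values in $H$ is a family of geometric representations $\rho_\iota\colon\gal{F}\to H(\oE_\lambda)$, indexed by all coefficient places, with the following properties.
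\begin{enumerate}
\item For each $\sigma\in\gal{\iota}$, the representation $\sigma\rho_\iota$ is $H(\oE_\lambda)$-conjugate to $\rho_\iota$.
\item For each $v$ in a cofinite set $V$ of finite places of $F$, there is a $\phi_v\in\Phi_v(H,\oE)$ such that $\WD_v(\rho_\iota)=\iota\phi_v$ whenever $v\nmid\ell$.
\end{enumerate}
We let $V_\iota$ be the set of all $v\in V$, possibly including places above $\ell$, at which $\WD_v(\rho_\iota)=\iota\phi_v$.
\end{defn}

A weakly compatible system $\{\rho_\lambda\colon\gal{F}\to H(E_\lambda)\}$ of geometric representations gives an example, on setting $\rho_\iota=\rho_\lambda$. The set $V$ may contain any bad places at which compatibility happens to be known.

\begin{defn}\label{uniform}
A \emph{uniform lift} of such a system consists of a finite set $P$ and geometric lifts $\trho^{\,0}_\iota\colon\gal{F}\to\tH(\oE_\lambda)$ of all the $\rho_\iota$, with good reduction outside $P$, such that the Hecke characters $\psi^{(\iota)}\in\HH(D)$ corresponding to their abelianizations all have the same infinity type.
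\end{defn}

Following \cite[Definition 3.1]{P2}, call the system \emph{ramification-compatible} if it has the following two properties. Its members have good reduction outside a common finite set. Their labeled Hodge-Tate co-characters come, via $\iota$, from fixed conjugacy classes $[\mu_\tau]$ in $H_{\oE}$ such that $[\mu_\tau]=\omega\cdot[\mu_{c\tau}^{-1}]$ for one central co-character $\omega$ and all complex conjugations $c$.

\begin{thm}[Patrikis, {\cite[Theorem 3.3]{P2}}]\label{input}
Suppose that $F$ contains a CM field,\footnote{The theorem is stated in \cite{P2} for totally imaginary $F$. Its proof chooses a CM type of the maximal CM subfield, so we use it only under the hypothesis given here.} and that $\{\rho_\iota\}$ is ramification-compatible. Then there are a finite set $P$ and co-characters $\tilde\mu_\tau$ of $\tH_{\oE}$ such that every $\rho_\iota$ has a geometric lift with good reduction outside $P$ and labeled Hodge-Tate co-characters $\iota\tilde\mu_\tau$. In particular, a uniform lift exists.
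\end{thm}

We will need one local fact. Let $L_v\subset\Phi_v(\tH,\oE)$ be the fiber over $\phi_v$, and let $\HH_v(C)$ be the group of characters $F_v^\times\to C(\oE)$ with open kernel.

\begin{lemma}\label{local}
Twisting gives a transitive action of $\HH_v(C)$ on $L_v$. Given a uniform lift and $v\in V_\iota$, there is a unique $\tphi_v^{(\iota)}\in L_v$ with $\WD_v(\trho^{\,0}_\iota)=\iota\tphi^{(\iota)}_v$. Its abelianization is $\psi^{(\iota)}_v$.
\end{lemma}

\begin{proof}
Two classes in $L_v$ have representatives with the same projection $(r,N)$ to $H$. The two lifts of $r$ differ by a character with values in $C$, and $N$ has only one nilpotent lift. This proves transitivity.

For the second claim, choose a representative of $\WD_v(\trho^{\,0}_\iota)$ whose projection to $H$ is defined over $\iota\oE$. Its projection to $D$ is $\iota\psi_v^{(\iota)}$, which is also defined over $\iota\oE$. The map $\tH\to H\times D$ has finite kernel $Z$, so the representative itself is defined over $\iota\oE$.
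\end{proof}

\section{Lifting}\label{lifting}

We now state and prove the main theorem. From here on we write $Z$ for $Z(\oE)$. Let $E(Z)$ be the field cut out by the action of $\gal{E}$ on $Z$. Put $\Delta=\Gal(E(Z)/E)$, and let $\Delta_\iota$ be the image of $\gal{\iota}$ in $\Delta$. For $\sigma\in\Delta$, set
\[
\mc{L}_\sigma=\{\iota:\sigma\in\Delta_\iota\}.
\]
The places of $E$ below $\mc{L}_\sigma$ have positive density.

For $v\in V\setminus P$, the parameter $\phi_v$ is given by a semisimple element $\gamma_v\in H(\oE)$. We call $v$ \emph{non-degenerate} if a lift $\tilde\gamma_v\in\tH(\oE)$ is not conjugate to $c\tilde\gamma_v$ for any $c\neq1$ in $C(\oE)$. The $c$ for which it is so conjugate form the image of the homomorphism $\mr{Cent}_H(\gamma_v)\to Z$ given by $h\mapsto[\tilde h,\tilde\gamma_v]$. Hence $v$ is non-degenerate whenever this centralizer is connected. If $H$ is connected and some $\rho_\iota$ has Zariski-dense image, the non-degenerate places therefore have density one, by the \v{C}ebotarev theorem.

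\begin{thm}\label{main}
Let $F$ be any number field, and let $\{\rho_\iota\}$ be an $E$-rational compatible system with values in $H$ that has a uniform lift $(P,\{\trho^{\,0}_\iota\})$. Let $\sigma\in\Delta$.
\begin{enumerate}
\item Suppose that $Z^\sigma=1$. Then there are a character $\psi\in\HH(D)$ and parameters $\tphi_v\in L_v$ for $v\in V$, all fixed by a single open subgroup of $\gal{E}$, with the following property. For every $\iota\in\mc{L}_\sigma$, some twist $\trho_\iota$ of $\trho^{\,0}_\iota$ by an element of $\HH(C)^{\mr{fin}}$ satisfies
\[
\trho_\iota^{\,\mr{ab}}=\psi_\iota\qquad\text{and}\qquad\WD_v(\trho_\iota)=\iota\tphi_v\quad\text{for all }v\in V_\iota.
\]
\item Suppose that $\Delta$ is abelian. Then the conclusion of (1) holds with $\mc{L}_\sigma$ replaced by $\{\iota:Z(E_\lambda)=1\}$, provided this set is non-empty.
\item Let $\sigma$ be arbitrary. After enlarging $P$, the $\rho_\iota$ with $\iota\in\mc{L}_\sigma$ have geometric lifts to $\tH_{\oE}/Z^\sigma$, with good reduction outside $P$, that are compatible at the non-degenerate places. That is, for each non-degenerate $v$, their local parameters come from a single class over $\oE$, for all $\iota\in\mc{L}_\sigma$ with $v\in V_\iota$.
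\end{enumerate}
\end{thm}

\begin{proof}[Deduction of Corollary \ref{introcor}]
By \cite[\S\S1--2]{P2}, the $\rho_\lambda$ are ramification-compatible as representations into the image of $\rho$. Apply Theorem \ref{input} to that image and its preimage in $\tH$. This gives a uniform lift to $\tH$, to which we apply parts (1) and (2) of Theorem \ref{main}.
\end{proof}

\subsection{The torsor of local data}\label{torsor}
Fix a system and a uniform lift as in Theorem \ref{main}. The images of the characters $\psi^{(\iota)}$ in $\HH(H^{\mr{ab}})$ agree with one another at almost all places, so they are equal. The $\psi^{(\iota)}$ also have the same infinity type. Thus any two of them differ by an element of $\HH(\oC)^{\mr{fin}}$. Consider the $\gal{E}$-stable subgroup
\[
B=\{\bar\eta\beta:\eta\in\HH(C),\ \beta\in\HH(\oC)^{\mr{fin}}\}\subset\HH(\oC),
\]
and let $\Psi\subset\HH(D)$ be the coset of $B$ that contains all the $\psi^{(\iota)}$.

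For any subset $T\subset V$, define
\[
Y_T=\left\{\bigl(\psi,(\tphi_v)_{v\in T}\bigr):\psi\in\Psi,\ \tphi_v\in L_v,\ \tphi_v^{\,\mr{ab}}=\psi_v\right\},\qquad X_T=Y_T/\HH(C).
\]
Here $\eta\in\HH(C)$ multiplies $\psi$ by $\bar\eta$ and twists $\tphi_v$ by $\eta_v$. If $T\subset V_\iota$, Lemma \ref{local} gives a point
\[
y_\iota=\bigl(\psi^{(\iota)},(\tphi_v^{(\iota)})_{v\in T}\bigr)\in Y_T,
\]
whose image in $X_T$ we denote by $x_\iota$. Our task is to compare the points $x_\iota$. The first lemma reduces this to finite $T$.

\begin{lemma}\label{compact}
Let $W\subset V$ and $y,y'\in Y_W$. If $y$ and $y'$ have the same image in $X_T$ for every finite $T\subset W$, then $y'=\eta y$ for some $\eta\in\HH(C)$.
\end{lemma}

\begin{proof}
For each finite $T$, the set of $\eta$ with $y'=\eta y$ in $Y_T$ is non-empty. These sets shrink as $T$ grows. The first coordinate determines $\bar\eta$, so they all lie in one coset of the finite group $\HH(Z)$. Their intersection is therefore non-empty.
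\end{proof}

\begin{lemma}\label{fixed}
The group $\gal{E}$ acts on $Y_T$ and on $X_T$, with open stabilizers if $T$ is finite. If $T\subset V_\iota$, then $\gal{\iota}$ fixes $x_\iota$.
\end{lemma}

\begin{proof}
Let $\sigma\in\gal{\iota}$. By Definition \ref{compat}(1), some conjugate of $\sigma\trho^{\,0}_\iota$ is a lift of $\rho_\iota$. This lift is again geometric with good reduction outside $P$. Together with $\trho^{\,0}_\iota$, it defines a representation into $\tH\times_H\tH$ with the same two properties. Composing with the difference homomorphism $\tH\times_H\tH\to C$ shows that the two lifts differ by a geometric character with good reduction outside $P$. Hence there is a $\theta\in\HH(C)$ such that
\begin{equation}\label{twist}
\sigma\trho^{\,0}_\iota\ \text{ is conjugate to }\ \theta_\iota\cdot\trho^{\,0}_\iota.
\end{equation}

In particular $\sigma\psi^{(\iota)}=\bar\theta\psi^{(\iota)}$. So the stabilizer of the coset $\Psi$ contains every $\gal{\iota}$. It is also open, hence equal to $\gal{E}$. Likewise the stabilizer of $\phi_v$ is open and contains $\gal{\iota}$ whenever $v\nmid\ell$, so it too is $\gal{E}$. This defines the actions. The stabilizers are open for finite $T$, because this holds for each coordinate. Finally, taking local parameters in (\ref{twist}) gives $\sigma y_\iota=\theta y_\iota$.
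\end{proof}

For the rest of this subsection $T$ is finite. Then $T\subset V_\iota$ for all $\iota$ outside finitely many residue characteristics, so $Y_T$ is non-empty. By Lemma \ref{local}, the abelian group
\[
A_T=\left\{\bigl(\beta,(\chi_v)_{v\in T}\bigr):\beta\in B,\ \chi_v\in\HH_v(C),\ \bar\chi_v=\beta_v\right\}
\]
acts transitively on $Y_T$, and hence on $X_T$. Let $M_T$ be the quotient of $A_T$ that acts faithfully on $X_T$. It is a $\gal{E}$-module, and $X_T$ is a $\gal{E}$-equivariant torsor under it. The elements $(\bar\eta,(\eta_v))$ with $\eta\in\HH(C)$ are trivial in $M_T$.

The next lemma says that $M_T$ inherits every linear relation satisfied by the Galois action on $Z$.

\begin{lemma}\label{annihilate}
If $u\in\Z[\gal{E}]$ annihilates $Z$, then it annihilates $M_T$.
\end{lemma}

\begin{proof}
By the definition of $B$, each element of $M_T$ has a representative $(\beta,(\chi_v))$ with $\beta$ of finite order. Let $q\colon C(\oE)\to\oC(\oE)$ be the quotient map. The endomorphism $u$ of $C(\oE)$ kills $Z=\ker q$. So $u=u'\circ q$ for a homomorphism of abstract groups $u'\colon\oC(\oE)\to C(\oE)$. Since $qu'q=qu=uq$ and $q$ is surjective, we also have $q\circ u'=u$ on $\oC(\oE)$.

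Put $\eta=u'\circ\beta$. Its kernel contains that of $\beta$. Therefore $\eta$ has open kernel, is trivial on $F^\times$, and is unramified outside $P$; that is, $\eta\in\HH(C)^{\mr{fin}}$. We have $\bar\eta=u\beta$ and $\eta_v=u'\circ\bar\chi_v=u\chi_v$. Thus $u\cdot(\beta,(\chi_v))=(\bar\eta,(\eta_v))$, which is trivial in $M_T$.
\end{proof}

It matters here that $\beta$ has finite order. The map $u'$ is not algebraic, so it need not carry a general Hecke character to a Hecke character. This is the reason for the condition on infinity types in Definition \ref{uniform}.

The following lemma is the step that relates different residue characteristics. Its proof uses the members $\rho_\iota$ with $\lambda$ split in $E(Z)$, although Theorem \ref{main} draws no conclusion about them.

\begin{lemma}\label{factor}
The action of $\gal{E}$ on $X_T$ factors through $\Delta$.
\end{lemma}

\begin{proof}
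Let $g\in\gal{E(Z)}$. By Lemma \ref{annihilate} with $u=g-1$, the element $g$ acts trivially on $M_T$. It therefore acts on the torsor $X_T$ as translation by some $m(g)\in M_T$. The map $m\colon\gal{E(Z)}\to M_T$ is a homomorphism, and its kernel is open by Lemma \ref{fixed}.

Suppose that $g\in\gal{\iota}\cap\gal{E(Z)}$ for some $\iota$ with $T\subset V_\iota$. Then $g$ fixes $x_\iota$, so $m(g)$ is trivial. Such elements $g$ are dense in the open subgroup $\gal{E(Z)}$. Hence $m$ is trivial.
\end{proof}

\begin{lemma}\label{unique}
Let $\Sigma\subset\Delta$ be an abelian subgroup with $Z^\Sigma=1$. Then some $w\in\Z[\Sigma]$ of augmentation $1$ annihilates $Z$, and $\Sigma$ has exactly one fixed point on $X_T$.
\end{lemma}

\begin{proof}
Let $R$ be the image of $\Z[\Sigma]$ in $\mr{End}(Z)$, and let $I\subset R$ be the image of the augmentation ideal. The ring $R$ is finite and commutative, so every proper ideal has a non-zero annihilator. If $I\neq R$, choose $a\neq0$ with $Ia=0$. Then $a(Z)$ is a non-trivial subgroup of $Z^\Sigma$, contrary to hypothesis. So $I=R$, which gives $w$.

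Write $w=\sum n_g g$. Since $\sum n_g=1$, the affine combination
\[
w(x)=\sum_{g\in\Sigma}n_g\cdot gx
\]
is a well-defined point of the torsor $X_T$ for each $x\in X_T$. The linear part of the map $x\mapsto w(x)$ is the action of $w$ on $M_T$, which is zero by Lemma \ref{annihilate}. So this map is constant. It commutes with $\Sigma$, so its value is a fixed point. Conversely, every fixed point $x$ satisfies $w(x)=x$.
\end{proof}

\subsection{Torus quotients}

\begin{proof}[Proof of Theorem \ref{main}]
We prove (1) and (2) together. In case (1), let $\Sigma=\langle\sigma\rangle$ and $\mc{L}=\mc{L}_\sigma$. In case (2), let $\Sigma=\Delta$ and $\mc{L}=\{\iota:Z^{\Delta_\iota}=1\}$. In both cases $\Sigma$ is abelian and $Z^\Sigma=1$. For each finite $T\subset V$, let $x_T\in X_T$ be the unique $\Sigma$-fixed point. By uniqueness, the $x_T$ are compatible with restriction to subsets.

We claim that
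\begin{equation}\label{equal}
x_\iota=x_T\qquad\text{whenever }\iota\in\mc{L}\text{ and }T\subset V_\iota.
\end{equation}
By Lemmas \ref{fixed} and \ref{factor}, the point $x_\iota$ is fixed by $\Delta_\iota$. In case (1), this group contains $\Sigma$, and the claim follows. In case (2), both $x_\iota$ and $x_T$ are fixed by $\Delta_\iota$, and we apply Lemma \ref{unique} to $\Delta_\iota$.

Choose a representative $\psi\in\Psi$ of $x_\emptyset$. By the definition of $B$, we may take it to have the same infinity type as the $\psi^{(\iota)}$. The representatives of $x_T$ in $Y_T$ with first coordinate $\psi$ form a single orbit of $\HH(Z)$, so they make up a non-empty finite set. The inverse limit of these sets over $T$ is non-empty. An element of it is a point
\[
y=\bigl(\psi,(\tphi_v)_{v\in V}\bigr)\in Y_V
\]
that represents every $x_T$.

Let $\iota\in\mc{L}$. By (\ref{equal}) and Lemma \ref{compact}, we have $y=\eta y_\iota$ in $Y_{V_\iota}$ for some $\eta\in\HH(C)$. The character $\bar\eta=\psi/\psi^{(\iota)}$ has finite order, so $\eta$ does too. Then $\trho_\iota=\eta_\iota\cdot\trho^{\,0}_\iota$ has the required abelianization and local parameters.

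It remains to see that $y$ has open stabilizer. Let $U$ be the stabilizer of $\psi$ in $\gal{E(Z)}$; it is open. By Lemmas \ref{factor} and \ref{compact}, the $U$-orbit of $y$ lies in the finite set $\HH(Z)y$. The stabilizer of $y$ in $U$ is thus a closed subgroup of finite index, hence open.

Now we prove (3). Fix $\iota_0\in\mc{L}_\sigma$, and add to $P$ the places above its residue characteristic. Choose a lift of $\sigma$ to $\gal{E}$, again written $\sigma$. Let $\iota\in\mc{L}_\sigma$, and let $W$ be the set of non-degenerate places in $V_\iota\setminus P$. By Lemmas \ref{fixed} and \ref{factor}, $\sigma$ fixes both $x_\iota$ and $x_{\iota_0}$ in $X_T$, for every finite $T\subset W$. Lemma \ref{compact} then gives $\theta,\theta_0\in\HH(C)$ with
\[
\sigma y_\iota=\theta y_\iota,\qquad\sigma y_{\iota_0}=\theta_0y_{\iota_0}\qquad\text{in }Y_W.
\]
Put $\beta=\psi^{(\iota)}/\psi^{(\iota_0)}\in\HH(\oC)^{\mr{fin}}$ and $\alpha=\theta/\theta_0$. Since $\bar\alpha=\sigma\beta/\beta$, the character $\alpha$ has finite order.

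For $v\in W$, the parameters $\tphi^{(\iota)}_v$ and $\tphi^{(\iota_0)}_v$ are unramified. They are given by semisimple classes $\tilde\gamma_v$ and $\tilde\gamma_{v,0}$. By non-degeneracy, there is a unique $\epsilon_v\in C(\oE)$ with $\tilde\gamma_v=\epsilon_v\tilde\gamma_{v,0}$. Write $\beta(v)$ for the value of $\beta$ on a uniformizer at $v$, and similarly for other Hecke characters. Abelianizing the last equation, and applying $\sigma$ to it, gives
\[
\bar\epsilon_v=\beta(v),\qquad\sigma(\epsilon_v)/\epsilon_v=\alpha(v).
\]
The homomorphism
\[
j\colon C(\oE)\to\oC(\oE)\times C(\oE),\qquad c\mapsto(\bar c,\sigma(c)/c),
\]
has kernel $Z^\sigma$. The group $C(\oE)/Z^\sigma$ is divisible, so there is a homomorphism $f\colon\oC(\oE)\times C(\oE)\to C(\oE)/Z^\sigma$ such that $f\circ j$ is the quotient map. Then $\eta=f\circ(\beta,\alpha)$ is a finite-order Hecke character, unramified outside $P$, and $\eta(v)\equiv\epsilon_v\pmod{Z^\sigma}$ for all $v\in W$. Twist the image of $\trho^{\,0}_\iota$ in $\tH/Z^\sigma$ by $\eta_\iota^{-1}$. At each $v\in W$, the resulting lift has local parameter given by the image of $\tilde\gamma_{v,0}$, which does not depend on $\iota$.
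\end{proof}

For example, let $n$ be even and $E=\Q$. For primes $\ell\equiv-1\pmod n$, part (3) lifts a system from $\mr{PGL}_n$ to $\mr{GL}_n/\{\pm1\}$, compatibly at the non-degenerate places. Part (3) can also settle a problem with $Z=\mu_2$, if that problem is a quotient of a larger one. Here is the instance closest to the construction of Kuga and Satake.

\begin{cor}\label{spin}
Suppose that $F$ contains a CM field. Let $K/E$ be a quadratic extension, let $Q$ be a non-degenerate quadratic space over $K$ of dimension at least $3$, and let $Q_0$ be the quadratic space over $E$ obtained by taking the trace. Let $\{\rho_\iota\}$ be a ramification-compatible, $E$-rational compatible system with values in $\mr{Res}_{K/E}\mr{SO}(Q)\subset\mr{SO}(Q_0)$.

Then there is a finite set $P$ such that the $\rho_\iota$ with $\lambda$ non-split in $K$ have geometric lifts to $\mr{GSpin}(Q_0)$ with good reduction outside $P$. These lifts are compatible at every $v\in V\setminus P$ at which Frobenius does not have the eigenvalue $-1$.
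\end{cor}

\begin{proof}
Take $\tH=\mr{Res}_{K/E}\mr{GSpin}(Q)$; a uniform lift exists by Theorem \ref{input}. Over $\oE$ we have $Q_0=Q_1\perp Q_2$, $\tH=\mr{GSpin}(Q_1)\times\mr{GSpin}(Q_2)$ and $Z=\mu_2\times\mu_2$. The non-trivial element $\sigma$ of $\Delta=\Gal(K/E)$ exchanges the two factors, so $Z^\sigma$ is the diagonal. Multiplication in the even Clifford algebra of $Q_0$ defines a homomorphism $\tH_{\oE}\to\mr{GSpin}(Q_0)_{\oE}$ that kills the diagonal.

Suppose that $\gamma\in\mr{SO}(Q_i)$ does not have the eigenvalue $-1$. Then a lift $\tilde\gamma$ has non-zero trace in the full spin representation, because the square of this trace is a non-zero multiple of $\det(1+\gamma)$. So $\tilde\gamma$ is not conjugate to any other scalar multiple of itself. The places in the statement are therefore non-degenerate, and Theorem \ref{main}(3) applies.
\end{proof}

The set of places in Theorem \ref{main}(2) is best possible under its hypotheses. To show this we use projective representations that are conjugate element by element but are not conjugate, as in the work of Blasius \cite{Bl}.

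\begin{prop}\label{sharp}
Let $F$ be a number field and $p$ an odd prime. There is a $\Q$-rational compatible system $\{\rho_\ell\colon\gal{F}\to\mr{PGL}_{p^2}(\Q_\ell)\}$, having a uniform lift to $\mr{GL}_{p^2}$, with the following property. If $\mu_{p^2}(\Q_\ell)\neq1$ and $\mu_{p^2}(\Q_{\ell'})=1$, then no geometric lift of $\rho_\ell$ is weakly compatible with a geometric lift of $\rho_{\ell'}$.
\end{prop}

\begin{proof}
Choose a surjection $\gal{F}\to(\Z/p)^2$, and let $R$ be the regular representation of this quotient. For $\ell\not\equiv1\pmod p$, let $\rho_\ell$ be the projectivization of $R$. For $\ell\equiv1\pmod p$, take the sum of $p$ copies of a $p$-dimensional irreducible representation of the Heisenberg group of order $p^3$. It is defined over $\Q(\mu_p)\subset\Q_\ell$, and we let $\rho_\ell$ be its projectivization, which factors through $(\Z/p)^2$.

In both cases, each non-trivial element of $(\Z/p)^2$ maps to the class of a matrix that has every $p^{th}$ root of unity as an eigenvalue with multiplicity $p$. So the system is compatible. It involves only finitely many projective Artin representations, and Tate's theorem lifts each of them to an Artin representation. This gives a uniform lift.

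Now let $\ell\equiv1$ and $\ell'\not\equiv1\pmod p$. A geometric lift of $\rho_{\ell'}$ is the twist of $R$ by an algebraic Hecke character $\chi$. A lift of $\rho_\ell$ compatible with it has the same Frobenius traces as the twist of $R$ by the $\ell$-adic realization of $\chi$. Both are semisimple, so they are isomorphic. But every lift of $\rho_\ell$ has non-abelian image, a contradiction.
\end{proof}

\subsection{Isogenies}
Wintenberger \cite{Wi} lifts a system through a central isogeny after a finite extension of $F$, provided that its Hodge-Tate co-characters lift. That extension cannot be avoided in general. At the places covered by our method it is unnecessary, and the lifts are compatible.

\begin{cor}\label{isogeny}
Suppose that $F$ contains a CM field. Let $H_1\to H$ be a central isogeny of reductive groups over $E$, with kernel $Z_1$. Let $\{\rho_\iota\}$ be a ramification-compatible, $E$-rational compatible system with values in $H$ whose labeled Hodge-Tate co-characters lift to $H_1$. Let $\sigma\in\Gal(E(Z_1)/E)$ satisfy $Z_1^\sigma=1$.

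Then, for all $\iota$ whose decomposition group in $\Gal(E(Z_1)/E)$ contains $\sigma$, there are geometric lifts $\gal{F}\to H_1(\oE_\lambda)$ of $\rho_\iota$ that have good reduction outside a common finite set and are compatible in the sense of Theorem \ref{main}(1).
\end{cor}

\begin{proof}
As in \cite[\S3.2]{P2}, embed $Z_1$ in a torus $C$, which we take to be defined over $E$, and put $\tH=(H_1\times C)/Z_1$. Let $\nu\colon\tH\to C/Z_1$ be the quotient by $H_1$. We have $Z\subset Z_1$, so $Z^\sigma=1$.

Take the uniform lift of Theorem \ref{input}. Each $\tilde\mu_\tau$ differs from a co-character of $H_1$ by a co-character of $C$. So the infinity type of $\nu\psi^{(\iota)}$ lifts to a family $(m_\tau)$ of co-characters of $C$. The map $x\mapsto\prod m_\tau(\tau x)$ is trivial on a finite-index subgroup of $\mc{O}_F^\times$, since its composite with the isogeny $C\to C/Z_1$ is. By Chevalley's congruence theorem, $(m_\tau)$ is the infinity type of a Hecke character with values in $C$. After enlarging $P$ and twisting by the inverse of this character, we may assume that every $\nu\psi^{(\iota)}$ has finite order.

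Now apply Theorem \ref{main}(1), and put $\beta=\nu\psi$, a character of finite order. Lift $\sigma$ to $\gal{E}$. Since $\sigma$ fixes the class of $\psi$ in $X_\emptyset$, it fixes the class of $\beta$ modulo $\nu\HH(C)$. As in Lemma \ref{unique}, choose an integral polynomial $w$ in $\sigma$ that has augmentation $1$ and annihilates $Z_1$. Then $w\beta\equiv\beta$ modulo $\nu\HH(C)$. On the other hand, the proof of Lemma \ref{annihilate}, with $Z_1$ in place of $Z$, shows that $w\beta\in\nu\HH(C)$. Hence $\beta=\nu\eta$ for some $\eta\in\HH(C)$. The representations $\eta_\iota^{-1}\cdot\trho_\iota$ are still compatible, and they take values in $\ker\nu=H_1$.
\end{proof}

\end{document}
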